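\documentclass{amsart}
\usepackage{amssymb}
\usepackage[utf8]{inputenc}

\theoremstyle{plain}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\OO}{\mathrm{O}}
\newcommand{\aso}{\mathfrak{so}}
\newcommand{\tp}{^{\mathrm{t}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\abs}[1]{\vert #1\vert}
\DeclareMathOperator{\tr}{trace}
\DeclareMathOperator{\grad}{grad}

\begin{document}

\title{Harmonic self-maps of orthogonal groups via reflections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of P\"uttmann and Siffert that determines the harmonic $k$-maps of $\SO(n+2)$ and yields harmonic self-maps with degrees $-3$, $-5$, $-7$, and $-11$. Writing the maps in terms of reflections reduces the tension field to a single commutator. The proof needs neither the classification of cohomogeneity one actions nor representation theory, and it shows that the tangential component of the tension field also vanishes in the cases that were left open.
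\end{abstract}

\maketitle

\section{Introduction}
In this paper we give a short and uniform proof of the main theorem of P\"uttmann and Siffert \cite{ps}, which provides harmonic self-maps of special orthogonal groups with degrees $-3$, $-5$, $-7$, and $-11$.

\smallskip

The study of equivariant harmonic maps between cohomogeneity one manifolds goes back to Urakawa \cite{urakawa}. The self-maps in question are due to P\"uttmann \cite{puttmann}. To describe them, let a compact group $G\subset\SO(n+2)$ act on the unit sphere $\Sph^{n+1}$, $n\ge 1$, with cohomogeneity one. The principal orbits are isoparametric hypersurfaces. They have $g$ distinct principal curvatures, whose multiplicities alternate between two numbers $m_0$ and $m_1$, with $m_0=m_1$ if $g$ is odd \cite{takagi}, \cite{munzner}. Thus $n=\frac{m_0+m_1}{2}g$. As in \cite{ps}, we speak of a {\em $(g,m_0,m_1)$-action}. Its orbit space is $[0,\frac{\pi}{g}]$, and the orbits $N_0$, $N_1$ over the end points have codimensions $m_0+1$, $m_1+1$.

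Choose coordinates in which $\gamma(t)=e_1\cos t+e_2\sin t$ is a normal geodesic starting in $N_0$. Let $\tilde\gamma(t)\in\SO(n+2)$ be the rotation of the $(e_1,e_2)$-plane that takes $e_1$ to $\gamma(t)$, and let $\SO(n+1)$ be the stabilizer of $e_1$. The {\em $(g,m_0,m_1)$-action on $\SO(n+2)$} is the action $(a,b)\cdot A=aAb^{-1}$ of $G\times\SO(n+1)$, where $\SO(n+2)$ carries the metric $\frac12\tr X\tp Y$. The {\em $(k,r)$-maps} of $\Sph^{n+1}$ and of $\SO(n+2)$ are
\begin{gather*}
  a\gamma(t)\mapsto a\gamma(r(t)) \qquad\text{and}\qquad
  a\tilde\gamma(t)b^{-1}\mapsto a\tilde\gamma(r(t))b^{-1},
\end{gather*}
where $r$ is a smooth function with $r(0)=0$ and $r(\frac{\pi}{g})=k\frac{\pi}{g}$. Here $k\in 1+g\Z$ for the sphere and $k\in 1+2g\Z$ for the group. The choice $r(t)=kt$ gives the {\em $k$-map}, which is well defined and smooth \cite[Lemma\,2.1]{puttmann}.

\begin{thma}[P\"uttmann, Siffert {\cite[Theorem\,D]{ps}}]
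Consider any $(g,m_0,m_1)$-action on $\SO(n+2)$ and let $k\in 1+2g\Z$. The $k$-map is harmonic precisely when $k=1$, or when $m_0=m_1$ and $k=1-2g$.
\end{thma}

By \cite[Theorem\,1]{puttmann}, the $k$-map of $\SO(n+2)$ has degree $k$ if $m_0$ and $m_1$ are both even, and degree $1$ otherwise. The actions with $m_0=m_1=m$ even therefore give the harmonic self-maps announced in \cite{ps}:
\begin{gather*}
\begin{array}{c|cccccc}
  (g,m) & (2,2\ell) & (3,2) & (3,4) & (3,8) & (4,2) & (6,2)\\ \hline
  n+2 & 4\ell+2 & 8 & 14 & 26 & 10 & 14\\
  \text{degree} & -3 & -5 & -5 & -5 & -7 & -11
\end{array}
\end{gather*}

The proof in \cite{ps} is the only earlier one that we know of. It treats the components of the tension field normal and tangential to the orbits separately. The normal component is obtained from the Jacobi fields of $\SO(n+2)$ and a special trigonometric identity. Most of the work goes into the tangential component. This is handled along the classification of Hsiang and Lawson \cite{hsiang}, partly by Schur's lemma and partly by matrix computations for individual actions.

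\smallskip

We observe instead that each $(k,r)$-map of $\SO(n+2)$ has the form
\begin{gather}
\label{psi}
  \psi(A)=\sigma_{y(Ae_1)}\,A\,\sigma_{e_1},
\end{gather}
where $\sigma_v=\one-2vv\tp$ is the reflection in the hyperplane $v^{\perp}$ and $y$ is a self-map of the sphere. The whole tension field of $\psi$ then follows from that of $y$ by the product rule and one commutator. The result is expressed by the two functions
\begin{gather}
\label{hq}
  h(t)=\tfrac{g}{2}\bigl(m_0\cot\tfrac{gt}{2}-m_1\tan\tfrac{gt}{2}\bigr),
  \qquad q(t)=-n-\dot h(t).
\end{gather}

\begin{thmb}
Consider any $(g,m_0,m_1)$-action and let $0<t<\frac{\pi}{g}$. The tension field of a $(k,r)$-map of $\Sph^{n+1}$ at $a\gamma(t)$ equals
\begin{gather*}
  \Bigl(\ddot r+h\bigl(\dot r-\cos 2(r-t)\bigr)-\tfrac{q-n}{2}\sin 2(r-t)\Bigr)\, a\dot\gamma(r).
\end{gather*}
The tension field of a $(k,r)$-map of $\SO(n+2)$ at $a\tilde\gamma(t)b^{-1}$ equals
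\begin{gather*}
  \Bigl(\ddot r+h\bigl(\dot r-\cos(r-t)\bigr)-q\sin(r-t)\Bigr)\, a\dot{\tilde\gamma}(r)b^{-1}.
\end{gather*}
In particular, the tangential components always vanish.
\end{thmb}

This contains Theorems\,E, F, and~H of \cite{ps}. It also covers the triples $(4,2,2\ell+1)$, $(4,4,4\ell+3)$, $(4,4,5)$, and $(4,6,9)$, for which the tangential component was left open there (see also \cite[Section\,2]{sifferttwo}). Theorem\,A follows in a few lines, because $h$ has only one zero. The same argument applies to spheres.

\begin{thmc}[cf.\ {\cite[Theorem\,C]{ps}}]
Consider any $(g,m_0,m_1)$-action on $\Sph^{n+1}$ and let $k\in 1+g\Z$. The $k$-map is harmonic precisely when $k=\pm1$, or when $m_0=m_1$ and $k=1-g$.
\end{thmc}

The value $k=-1$ occurs only for $g\le 2$. The trivial case $g=1$, $k=-1$ is not listed in the 2016 version of \cite{ps}, whose numbering we use.

\smallskip

We claim no novelty for the computation on the sphere. Reduction by isoparametric functions is a classical method \cite{baird}, \cite{eellsratto}, and our use of the Codazzi equation is standard, see e.g.\ \cite{qian}. Ge and Xie \cite{ge} compute in the same frame with the gradient map of the Cartan--M\"unzner polynomial, which Siffert \cite{siffertone} identified with the $(1-g)$-map. The map $v\mapsto\sigma_v$ is the Cartan embedding of real projective space, and multiplying a map into a Lie group by a field of reflections is familiar from Uhlenbeck's unitons \cite{uhlenbeck}. Our contribution is to apply the form (\ref{psi}) to the problem of \cite{ps}. No result of \cite{ps} enters the proofs.

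\smallskip

The plan is as follows. In Section\,\ref{kmaps} we derive (\ref{psi}) and recall the principal curvatures of the orbits. The two halves of Theorem\,B are proved in Sections~\ref{spheres} and~\ref{groups}. In Section\,\ref{linear} we deduce Theorems\,A and~C.

\bigskip

\section{Equivariant self-maps of spheres and orthogonal groups}
\label{kmaps}
In this section we rewrite the $(k,r)$-maps so that the group $G$ no longer appears.

\smallskip

For $v,w\in\R^{n+2}$ put $v\wedge w=vw\tp-wv\tp\in\aso(n+2)$. The regular points of the sphere are the points $x=a\gamma(t)$ with $a\in G$ and $0<t<\frac{\pi}{g}$. A matrix $A\in\SO(n+2)$ is regular if $Ae_1$ is. Both regular sets are open and dense. We regard $t$, the distance from $N_0$, as a function of $x$. Its gradient $\nu=a\dot\gamma(t)$ is a unit normal field of the orbits, and
\begin{gather*}
  J=\nu\wedge x=a(e_2\wedge e_1)a^{-1}
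\end{gather*}
generates the rotations of the $(x,\nu)$-plane. Given a smooth function $\theta=\theta(t)$, we define
\begin{gather}
\label{y}
  y(x)=x\cos\theta+\nu\sin\theta,\qquad z(x)=-x\sin\theta+\nu\cos\theta.
\end{gather}
Note that $z\wedge y=J$.

\begin{lemma}
\label{reflection}
At regular points, the $(k,r)$-map of $\Sph^{n+1}$ is the map $y$ with $\theta=r-t$, and the $(k,r)$-map of $\SO(n+2)$ is the map $\psi$ of $(\ref{psi})$ with $2\theta=r-t$.
\end{lemma}

\begin{proof}
The first claim holds because $y=a\gamma(t+\theta)$. For the second let $A=a\tilde\gamma(t)b^{-1}$ and $x=Ae_1=a\gamma(t)$. The image of $A$ is $a\tilde\gamma(2\theta)a^{-1}A=e^{2\theta J}A$. Since $y$ arises from $x$ by a rotation through $\theta$ in the $(x,\nu)$-plane, we have $e^{2\theta J}=\sigma_y\sigma_x$. Finally, $\sigma_xA=A\sigma_{e_1}$.
\end{proof}

Let $S$ be the shape operator of the orbit through $x$, with the sign convention $Sv=\partial_v\nu$, where $\partial$ is the ordinary derivative of vector valued functions. We need one fact about the orbits, due to M\"unzner \cite{munzner} (see also \cite{cecil}): the eigenvalues of $S$ are $\cot(t-i\frac{\pi}{g})$ for $0\le i<g$, with multiplicity $m_0$ for even $i$ and $m_1$ for odd $i$. It implies that the functions in (\ref{hq}) are
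\begin{gather*}
  h=\tr S\qquad\text{and}\qquad q=\tr S^2.
\end{gather*}
Indeed, the first equation is the classical formula $\sum_{i=0}^{p-1}\cot(t-i\frac{\pi}{p})=p\cot pt$, applied twice with $p=\frac g2$ if $g$ is even, and once with $p=g$ if $g$ is odd. The second follows from $\cot'=-1-\cot^2$.

\bigskip

\section{The tension fields of the $(k,r)$-maps of spheres}
\label{spheres}
In this section and the next we use that the tension field $\tau$ of a map into a submanifold of a Euclidean space is the part of its Laplacian tangent to that submanifold.

\begin{theorem}
\label{spheretension}
The map $y$ of $(\ref{y})$ has the tension field $\tau(y)=Tz$, where
\begin{gather*}
  T=\ddot\theta+h\,(1+\dot\theta-\cos2\theta)-\tfrac{q-n}{2}\sin2\theta.
\end{gather*}
\end{theorem}

\begin{proof}
The Laplacian of the sphere is $\Delta=\partial_t^2+h\,\partial_t+\Delta_t$, where $\Delta_t$ is the Laplacian of the orbit. The second fundamental form of the orbit in $\R^{n+2}$ is $\alpha(v,w)=-\langle v,w\rangle x-\langle Sv,w\rangle\nu$. With an orthonormal basis $v_1,\ldots,v_n$ of its tangent space we get
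\begin{align*}
  \Delta_t x&=\textstyle\sum_\mu\alpha(v_\mu,v_\mu)=-nx-h\nu,\\
  \Delta_t\nu&=\textstyle\sum_\mu(\nabla_{v_\mu}S)v_\mu+\sum_\mu\alpha(v_\mu,Sv_\mu)=-hx-q\nu.
\end{align*}
Here $\sum_\mu(\nabla_{v_\mu}S)v_\mu$ vanishes, since by the Codazzi equation it is the gradient of $\tr S$ along the orbit. Moreover, $\partial_ty=(1+\dot\theta)z$ and $\partial_tz=-(1+\dot\theta)y$. Hence
\begin{gather*}
  \Delta y=\bigl(\ddot\theta+h(1+\dot\theta)\bigr)z-(1+\dot\theta)^2y
   -(nx+h\nu)\cos\theta-(hx+q\nu)\sin\theta.
\end{gather*}
This vector lies in the $(x,\nu)$-plane, which has the orthonormal basis $y,z$, and its inner product with $z$ is $T$.
\end{proof}

For $\theta=r-t$ we have $z=a\dot\gamma(r)$ and obtain the first half of Theorem\,B.

\bigskip

\section{The tension fields of the $(k,r)$-maps of orthogonal groups}
\label{groups}
In this section we compute the tension field of the map (\ref{psi}), first for an arbitrary map $y$ and then for the map (\ref{y}).

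\begin{lemma}
\label{product}
Let $y$ be any smooth map from an open subset of $\Sph^{n+1}$ to $\Sph^{n+1}$. Let $x=Ae_1$ lie in its domain, and let $v_0,\ldots,v_n$ be an orthonormal basis of $x^\perp$. Then the tension field of $\psi$ at $A$ is $2\sigma_yBA\sigma_{e_1}$, where
\begin{gather*}
  B=y\wedge\Delta y+\sum_{\mu=0}^n\,[\,y\wedge\partial_{v_\mu}y,\;v_\mu\wedge x\,].
\end{gather*}
\end{lemma}

\begin{proof}
Put $u=\sigma_y$. Right multiplication by $\sigma_{e_1}$ is an isometry of $\OO(n+2)$, so it suffices to treat $f(A)=u(Ae_1)A$.

The matrices $v_\mu\wedge x$ and $v_\mu\wedge v_\lambda$ with $\mu<\lambda$ form an orthonormal basis of $\aso(n+2)$, and their squares add up to $-(n+1)\one$. The Laplacian of $f$ at $A$ is the sum over this basis of the second derivatives of
\begin{gather*}
  s\mapsto f(e^{sX}A)=u(e^{sX}x)\,e^{sX}A
\end{gather*}
at $s=0$. The curve $e^{sX}x$ is the great circle with initial vector $v_\mu$ if $X=v_\mu\wedge x$, and it is constant if $X=v_\mu\wedge v_\lambda$. As $u^2=\one$, the product rule gives $\Delta f=uCA$ with
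\begin{gather*}
  C=u\Delta u+2\sum_{\mu=0}^n(u\,\partial_{v_\mu}u)(v_\mu\wedge x)-(n+1)\one.
\end{gather*}
Projecting $uCA$ to the tangent space of $\OO(n+2)$ at $uA$ replaces $C$ by its skew-symmetric part. Along each of the great circles we have
\begin{gather*}
  uu'=2\,y\wedge y',\qquad\text{and hence}\qquad uu''=2\,y\wedge y''-(u')^2.
\end{gather*}
The matrix $(u')^2$ is symmetric, and the skew-symmetric part of a product of two skew-symmetric matrices is half their commutator. So the skew-symmetric part of $C$ is $2B$.
\end{proof}

\begin{theorem}
\label{grouptension}
If $y$ is given by $(\ref{y})$, then
\begin{gather*}
  \tau(\psi)=\bigl(2\ddot\theta+h\,(1+2\dot\theta-\cos2\theta)-q\sin2\theta\bigr)\,J\psi.
\end{gather*}
\end{theorem}

\begin{proof}
We apply Lemma\,\ref{product} with $v_0=\nu$ and with eigenvectors $v_1,\ldots,v_n$ of $S$, say $Sv_\mu=\kappa_\mu v_\mu$. Theorem\,\ref{spheretension} gives $y\wedge\Delta y=T\,y\wedge z=-TJ$. The commutator for $\mu=0$ vanishes because both of its entries are multiples of $J$. For $\mu\ge1$ we have
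\begin{gather*}
  \partial_{v_\mu}y=(\cos\theta+\kappa_\mu\sin\theta)\,v_\mu.
\end{gather*}
Since $v_\mu$ is perpendicular to $x$ and $y$, the product $(y\wedge v_\mu)(v_\mu\wedge x)$ is equal to $yx\tp+\langle x,y\rangle v_\mu v_\mu\tp$. Subtracting the transpose yields
\begin{gather*}
  [\,y\wedge v_\mu,\;v_\mu\wedge x\,]=y\wedge x=J\sin\theta.
\end{gather*}
Altogether, $B=\bigl((n\cos\theta+h\sin\theta)\sin\theta-T\bigr)J$. As $y$ lies in the $(x,\nu)$-plane, $\sigma_yJ=-J\sigma_y$. Therefore
\begin{gather*}
  \tau(\psi)=\bigl(2T-n\sin2\theta-h(1-\cos2\theta)\bigr)J\psi,
\end{gather*}
and inserting $T$ gives the claim.
\end{proof}

For $2\theta=r-t$ we have $J\psi=a\dot{\tilde\gamma}(r)b^{-1}$. This completes the proof of Theorem\,B.

\bigskip

\section{Linear solutions of the reduced equations}
\label{linear}
In this section we insert $r(t)=kt$ into Theorem\,B. A $k$-map is smooth, so it is harmonic as soon as its tension field vanishes on the dense set of regular points.

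\begin{proof}[Proof of Theorem\,A]
Write $k=1+2jg$ with $j\in\Z$. The $k$-map of $\SO(n+2)$ is harmonic if and only if
\begin{gather}
\label{groupeq}
  h(t)\,(k-\cos 2jgt)=q(t)\sin 2jgt\qquad\text{for $0<t<\tfrac{\pi}{g}$.}
\end{gather}
This is true for $k=1$. Let $k\neq1$.

We claim that (\ref{groupeq}) forces $j=\pm1$ and $m_0=m_1$. If $k=-1$, then $j=-1$ and $g=1$, and there is nothing to show. Otherwise $k-\cos 2jgt\neq 0$ wherever $\sin 2jgt=0$. So $h$ vanishes at all $2\abs{j}-1$ zeros of $\sin 2jgt$ in $\,]0,\frac{\pi}{g}[\,$. But $h$ is strictly decreasing. Hence $\abs{j}=1$ and $0=h(\frac{\pi}{2g})=\frac g2(m_0-m_1)$.

Now let $j=\pm1$ and $m_0=m_1$. Then
\begin{gather*}
  h=n\cot gt,\qquad q=\frac{ng}{\sin^2gt}-n,\qquad k-\cos 2jgt=k-1+2\sin^2gt,
\end{gather*}
and (\ref{groupeq}) reads
\begin{gather}
\label{final}
  (k-1)n\cot gt+n\sin 2gt=(k-1)n\cot gt-jn\sin 2gt.
\end{gather}
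This holds exactly for $j=-1$, that is, for $k=1-2g$.
\end{proof}

\begin{proof}[Proof of Theorem\,C]
Write $k=1+jg$. The condition is now (\ref{groupeq}) with $\frac{q-n}{2}$ in place of $q$. For $k\neq\pm1$ it forces $j=\pm1$ and $m_0=m_1$ as before, and it then becomes (\ref{final}) again. For $k=1$ it is trivially true. For $k=-1$ it amounts to $2h\cos 2t=(q-n)\sin 2t$. In this case $g\le2$, so each eigenvalue $\kappa$ of $S$ is $\cot t$ or $-\tan t$ and satisfies $2\kappa\cos2t=(\kappa^2-1)\sin 2t$. Summing over the eigenvalues gives the required identity.
\end{proof}

We close with three remarks that are not needed for the proofs.

\begin{remark}
The function $\cos gt$ on the sphere is the restriction of the Cartan--M\"unzner polynomial $F$, which is homogeneous of degree $g$ \cite{munzner}. By Euler's relation, $\Phi=\frac1g\nabla F$ equals $x\cos gt-\nu\sin gt$ on the sphere, cf.\ \cite{ge}. This is the map (\ref{y}) for $\theta=-gt$. So the harmonic $(1-2g)$-maps of Theorem\,A are the polynomial maps
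\begin{gather*}
  A\mapsto\bigl(\one-2\,\Phi(Ae_1)\Phi(Ae_1)\tp\bigr)\,A\,\sigma_{e_1}.
\end{gather*}
\end{remark}

\begin{remark}
Multiplied by $4\sin^2gt$, the first coefficient in Theorem\,B is the expression in \cite[Theorem\,E]{ps}. Replacing $g$ by $2g$ turns $n$ into $2n$ and $h(t)$ into $2h(2t)$, and hence turns $q(t)-n$ into $4q(2t)$. Thus $r(t)$ solves the equation for the group if and only if $\frac12r(2t)$ solves the equation for the sphere with the data $(2g,m_0,m_1)$. This is \cite[Theorem\,F]{ps}.
\end{remark}

\begin{remark}
Homogeneity of the leaves was used only to identify the $(k,r)$-maps with (\ref{y}) and (\ref{psi}). If these formulas are taken as definitions, then Theorems\,\ref{spheretension} and~\ref{grouptension}, and with them Theorems\,A and~C, hold for every isoparametric foliation of a sphere. The $k$-maps remain smooth, because $\cos jgt$ and $\sin jgt/\sin gt$ are polynomials in $F$ and $\nu\sin gt=-\frac1g\grad(F\vert_{\Sph^{n+1}})$.
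\end{remark}

\bigskip

\end{document}
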